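\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\Cp{{\mathbb C_p}}
\newcommand\fo{\mathfrak o}
\newcommand\fm{\mathfrak m}
\newcommand\fX{\mathfrak X}
\newcommand\fT{\mathfrak T}
\newcommand\sO{\mathscr O}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cJ{\mathcal J}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\et{\text{\'et}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\gr{gr}

\begin{document}
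\title[Components of monodromy groups]{Connected components of monodromy groups of vector bundles on $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Kasprowitz showed in \cite{Ka} that a vector bundle on a $p$-adic curve which is trivial modulo $p^q$ has a connected Tannaka dual group if $q>\frac1{p-1}$. We treat all $q>0$. We determine the groups and the groups of components that occur, and the optimal bound for the number of components in terms of the rank. For each individual curve we replace $\frac1{p-1}$ by the best possible constant, which can be arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

C.~Deninger and A.~Werner \cite{DW1} attached representations of the fundamental group to a large class of vector bundles on a $p$-adic curve. In \cite{DW2} they computed the group of components of the Tannaka dual of this whole class. For a single bundle $E$, with Tannaka dual group $G_E$, the group of components $\pi_0(G_E)$ records which finite \'etale coverings arise from $E$ by tensor constructions.\medskip

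Let $X$ be a smooth, connected and projective variety over $\Cp$, let $\fo\subset\Cp$ be the valuation ring, and let $q>0$ be rational. A vector bundle $E$ on $X$ is \emph{trivial modulo $p^q$} if it extends to a vector bundle on a flat, proper and finitely presented model over $\fo$ whose reduction modulo $p^q$ is trivial. For curves defined over $\overline\Q_p$, Kasprowitz proved that $G_E$ is then connected, provided that $q>\frac1{p-1}$ (\cite{Ka}, Theorem 1.1). To our knowledge this has not been improved since. The aim of this paper is to describe $G_E$ without any restriction on $q$.\medskip

There are three main results. The first uses the Zassenhaus filtration
$$D_n(\Gamma)=\prod_{ip^j\geq n}C^i(\Gamma)^{p^j}$$
of a group $\Gamma$, where $\Gamma=C^1(\Gamma)\supseteq C^2(\Gamma)\supseteq\cdots$ is the lower central series. By the \emph{$p$-rank} of a curve we mean $\dim H^1_{\et}(\fX_k,\F_p)$, where $\fX_k$ is the special fibre of a semistable model. The curve is \emph{ordinary} if its $p$-rank equals its genus. Mumford curves and curves with good ordinary reduction are examples.

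\begin{thm}\label{main1}
Let $q>0$, put $c=\lfloor\frac1{(p-1)q}\rfloor$, and let $e$ be the smallest of the numbers $1,p,p^2,\dots$ which exceeds $c$.
\begin{enumerate}
\item If a vector bundle $E$ of rank $r$ on a smooth, connected and projective variety is trivial modulo $p^q$, then $D_{c+1}(\pi_0(G_E))=1$ and the order of $\pi_0(G_E)$ divides $e^r$.
\item Conversely, let $\Gamma$ be a finite $p$-group with $d$ generators and $D_{c+1}(\Gamma)=1$. Then every curve of $p$-rank at least $d$ carries a bundle $E$, trivial modulo $p^q$, with $G_E\cong\Gamma$. The order $e^r$ in \textup{(1)} is attained on every curve of $p$-rank at least $r$.
\end{enumerate}
\end{thm}

Kasprowitz's theorem is the case $c=0$ for curves. The statement in \cite{Ka} also includes the value $q=1$ for $p=2$. This value has to be excluded, see Remark \ref{remarks}.

On a given curve one can do better. If $X$ has genus $g\geq1$, let $\cJ$ be the semiabelian model of its Jacobian. Let $q(X)>0$ be the largest $q$ such that some point of order $p$ in $\cJ(\fo)$ vanishes modulo $p^q$.

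\begin{thm}\label{main2}
Let $X$ be a curve of genus $g\geq1$.
\begin{enumerate}
\item The group $G_E$ is connected for all bundles $E$ on $X$ that are trivial modulo $p^q$ if and only if $q>q(X)$.
\item We have $q(X)\leq\frac1{p-1}$, with equality if and only if $X$ has positive $p$-rank.
\item For every prime $p$ there are curves with $q(X)$ arbitrarily close to $0$.
\end{enumerate}
\end{thm}

The third result describes the groups $G_E$ themselves. Put $K_q=1+p^qM_r(\fo)$. We say that a closed subgroup $G\subseteq\GL_r$ \emph{occurs at level $q$} on $X$ if $G=G_E$ for some bundle $E$ on $X$ that is trivial modulo $p^q$ and some basis of its fibre.

\begin{thm}\label{main3}
Let $q>0$ and let $G\subseteq\GL_r$ be a closed subgroup.
\begin{enumerate}
\item The group $G$ occurs at level $q$ on some variety if and only if, after conjugation, every component of $G$ meets $K_q$. In that case it occurs on all curves of $p$-rank at least $\dim G+|\pi_0(G)|$.
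\item It occurs at level $q$ on a given ordinary curve of genus $g$ if and only if it is conjugate to the Zariski closure of a group generated by $g$ elements of $K_q$.
\item Let $X$ be any curve of genus $g\geq1$ and let $q>q(X)$. Then $G$ occurs at level $q$ on $X$ if and only if it is connected and has a Zariski dense subgroup with $g$ generators.
\end{enumerate}
\end{thm}

For a given curve which is not ordinary and for $q\leq q(X)$, we do not obtain the complete list. In that case we determine the connected groups and the abelian groups of components (Propositions \ref{connected} and \ref{abelian}).\bigskip

The paper is arranged as follows. The second section contains a normal form which describes a bundle with trivial reduction by $g$ small matrices. It is a convergent version of Nori's description of unipotent bundles on a curve by non-commutative power series (\cite{No}, Chapter IV). It takes the place of the Deninger--Werner representation, which our proofs do not use.\medskip

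In the third section we show that every component of $G_E$ meets $K_q$, and we construct bundles with prescribed monodromy. The first argument is related to the notion of prudence of Hai and dos Santos, see \cite{HS}. For Mumford curves, the correspondence between bundles and representations of a free group goes back to Faltings \cite{Fa}.\medskip

The fourth section proves Theorem \ref{main1}. We find the finite groups that embed into some $K_q$ by means of a filtration of the group ring of the kind introduced by Lazard \cite{Lz}. Finite $p$-groups of prescribed nilpotency class in congruence subgroups were constructed earlier by Malinin \cite{Ma}.\medskip

The bound $e^r$ is a matter of group theory and is deferred to the fifth section. There we extend the bound of Herzog and Praeger \cite{HP} for finite linear groups of exponent $e$ to groups of components, for $e$ a prime power.\medskip

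The last section concerns the constant $q(X)$ and completes the proofs of Theorems \ref{main2} and \ref{main3}.

\section{Vector bundles with trivial reduction}

We first fix notation. The maximal ideal of $\fo$ is $\fm$, the residue field is $k$, and the valuation $v$ satisfies $v(p)=1$. For $s\in\Q$ we write $p^s$ for an element of valuation $s$. A lattice in a finite-dimensional $\Cp$-vector space is the $\fo$-span of a basis. Curves over $\Cp$ are smooth, connected and projective. Algebraic groups are identified with their $\Cp$-points.

Let $X$ be a curve of genus $g$ with a base point $x$. The semistable bundles of degree $0$ on $X$ form a neutral Tannakian category \cite{DM} with fibre functor $E\mapsto E_x$. The group $G_E\subseteq\GL(E_x)$ is the dual of the Tannakian subcategory generated by $E$.

Every model of $X$ is dominated by a semistable one (\cite{Te}; see also \cite{DW1}, Corollary 3). Semistable models are normal and projective. A morphism between two of them contracts only trees of projective lines. Hence the $p$-rank and the semiabelian scheme $\cJ=\mathrm{Pic}^0_{\fX/\fo}$ (\cite{BLR}, 9.4, Theorem 1) do not depend on the semistable model $\fX$.

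We fix such a model. Let $\fT_q$ be the full category of bundles on $X$ which extend to a bundle on $\fX$ that is trivial modulo $p^q$. Every bundle which is trivial modulo $p^q$ lies in $\fT_q$ for a suitable $\fX$. Our constructions work on any prescribed $\fX$, so they also give examples in the setting of \cite{Ka}, where $\fX$ is defined over $\overline\Z_p$.

\begin{lemma}\label{sub}
The bundles in $\fT_q$ are semistable of degree $0$. The category $\fT_q$ is closed under direct sums, tensor products and duals, and under subbundles and quotient bundles of degree $0$.
\end{lemma}

\begin{proof}
Let $\cE$ be trivial modulo $p^q$, with generic fibre $E$. Then $\deg E=0$. A quotient bundle $Q$ of $E$ defines a section over $X$ of a Grassmann bundle of $\cE$. Its closure $\fX'$ is flat and projective over $\fo$, hence finitely presented (\cite{RG}, I.3.4.7). By Zariski's connectedness theorem $\fX'_k$ is connected. The trivialization gives an embedding $\fX'_k\subseteq\fX_k\times\mathrm{Gr}_k$. The determinant of the universal quotient is ample on $\mathrm{Gr}_k$, and its degree on $\fX'_k$ is $\deg Q$. Thus $\deg Q\geq0$, and $E$ is semistable.

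If $\deg Q=0$, then $\fX'_k$ maps to a single point of $\mathrm{Gr}_k$. So $\fX'\to\fX$ is finite and birational, hence an isomorphism, and $Q$ extends to a quotient bundle of $\cE$. Modulo $p^q$ this quotient is classified by a morphism $\fX\otimes\fo/p^q\to\mathrm{Gr}$ whose image is a point. The morphism factors through an affine open subset, and therefore through the spectrum of $H^0(\fX\otimes\fo/p^q,\sO)=\fo/p^q$. Hence the quotient and its kernel are trivial modulo $p^q$. The other assertions are clear.
\end{proof}

By formal GAGA (\cite{FK}, Chapter I, \S10) we may identify vector bundles on $\fX$ with vector bundles on its $p$-adic completion. Cover $\fX$ by two affine open subsets, the first of which contains the section $x$. Let $R$, $R'$ and $S$ be the $p$-adically completed coordinate rings of these sets and of their intersection. Let $R_0\subset R$ be the ideal of $x$. Since $\fX$ has reduced connected fibres, $H^0(\fX,\sO)=\fo$ and $H^1(\fX,\sO)$ is free of rank $g$, compatibly with base change. If $\varphi_1,\dots,\varphi_g\in S$ represent a basis of $H^1(\fX,\sO)$, the \v Cech complex therefore gives
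\begin{equation}\label{cech}
S=R_0\oplus R'\oplus\fo\varphi_1\oplus\dots\oplus\fo\varphi_g.
\end{equation}

\begin{defn}
A \emph{chart of level $q$} is a formal series
$$\Phi=1+\sum_{i=1}^g\varphi_it_i+\sum_{|w|\geq2}c_ww$$
in non-commuting variables $t_1,\dots,t_g$, where $w$ runs through the words of length at least two. We require that the $\varphi_i$ satisfy (\ref{cech}), and that there is a rational $\varepsilon$ with $0<\varepsilon\leq q$ such that $c_w\in p^{-(q-\varepsilon)(|w|-1)}S$ for all $w$.
\end{defn}

The \emph{linear chart} $1+\sum\varphi_it_i$ has every level $q>0$. Let $\Lambda$ be a lattice and let $A=(A_1,\dots,A_g)$ be a tuple in $p^q\End(\Lambda)$. Then $\Phi(A)$ converges in $1+p^q\End(\Lambda)\otimes S$. Glueing $\Lambda\otimes R'$ to $\Lambda\otimes R$ by $\Phi(A)$ gives a bundle $\cE_A$ on $\fX$ which is trivial modulo $p^q$ and has fibre $\Lambda$ at $x$. We denote its generic fibre by $E_A$.

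\begin{prop}\label{normal}
Let $\Phi$ be a chart of level $q$.
\begin{enumerate}
\item Every bundle on $\fX$ which is trivial modulo $p^q$ is isomorphic to some $\cE_A$. If it is glued by $T\equiv1\bmod p^q$, one can choose $A_i$ congruent modulo $p^{q+\varepsilon}$ to the coefficient of $\varphi_i$ in $T-1$.
\item Passage to the fibre at $x$ identifies $\Hom(E_A,E_B)$ with the space of linear maps $u$ such that $uA_i=B_iu$ for all $i$.
\item The fibres of the subbundles of degree $0$ of $E_A$ are exactly the subspaces stable under $A_1,\dots,A_g$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ be a map between the lattices underlying $A$ and $B$. Suppose that all $C_i=B_iu-uA_i$ are divisible by $p^s$. The difference $w(B)u-uw(A)$ is a telescoping sum of products, each having one factor $C_i$ and $|w|-1$ factors from $A$ and $B$. Hence
\begin{equation}\label{estimate}
\Phi(B)u-u\Phi(A)\equiv\sum_i\varphi_iC_i\mod p^{s+\varepsilon}.
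\end{equation}

(1) Lifting the trivialization over $R$ and $R'$ gives a glueing matrix $T\equiv1\bmod p^q$. Suppose that $T\equiv\Phi(A)\bmod p^s$ with $s\geq q$. Initially this holds with $A=0$ and $s=q$. Decompose $T-\Phi(A)=a+a'+\sum\varphi_iC_i$ according to (\ref{cech}). All terms are divisible by $p^s$. By (\ref{estimate}) with $u=1$,
$$(1-a)T(1-a')\equiv T-a-a'\equiv\Phi(A+C)\mod p^{s+\varepsilon}.$$
Iterating this step gives convergent changes of basis over $R$ and $R'$ and a convergent sequence of tuples. The first step shows the additional assertion.

(2) After multiplication by a power of $p$, a morphism is a pair of matrices $(u_1,u_2)$ over $R$ and $R'$ with $\Phi(B)u_2=u_1\Phi(A)$. An intertwining map $u$ gives the morphism $(u,u)$. Conversely, given a morphism, put $u=u_1(x)$, $a=u_1-u$, $a'=u_2-u$ and $C_i=B_iu-uA_i$. If $a$, $a'$ and the $C_i$ are divisible by $p^s$, then (\ref{estimate}) gives
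$$0=\Phi(B)u_2-u_1\Phi(A)\equiv-a+a'+\sum_i\varphi_iC_i\mod p^{s+\varepsilon}.$$
By (\ref{cech}) they are divisible by $p^{s+\varepsilon}$. So they all vanish.

(3) A subbundle of degree $0$ is of the form $E_B$ by Lemma \ref{sub} and (1), so its fibre is stable by (2). Conversely, if $W$ is stable, then $W\cap\Lambda$ is a stable direct summand of $\Lambda$ and defines a subbundle of degree $0$.
\end{proof}

\section{Algebraic monodromy groups of bundles with trivial reduction}

We begin with the restriction that the congruence imposes on $G_E$.

\begin{prop}\label{meets}
Let $\cE$ be a bundle on $\fX$ which is trivial modulo $p^q$, with generic fibre $E$. With respect to a basis of $\cE_x$, every component of $G=G_E$ meets $K_q$.
\end{prop}

\begin{proof}
We use the linear chart. By Proposition \ref{normal}, the matrices $A_i$ define endomorphisms $t_1,\dots,t_g$ of the fibre functor on $\bigcup_{s>0}\fT_s$. By Lemma \ref{sub} they act on all $G$-modules. They commute with $G$-linear maps and vanish on trivial modules, and every subspace stable under them is a $G$-submodule.

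Call a lattice $\Lambda$ in a finite-dimensional $G$-module \emph{small} if $t_i\Lambda\subseteq\fm\Lambda$ for all $i$. By Proposition \ref{normal}, this means that $\Lambda$ is the fibre of an extension of the corresponding bundle to $\fX$ which is trivial modulo $p^s$ for some $s>0$. Thus every such module has a small lattice, and direct sums and tensor products of small lattices are small. Consequently the functions
$$\gamma\longmapsto\lambda(\gamma y),\qquad\Lambda\text{ small},\quad y\in\Lambda,\quad\lambda\in\Hom(\Lambda,\fo),$$
form an $\fo$-subalgebra $\cR\subseteq\Cp[G]$ with $\cR[1/p]=\Cp[G]$.

We claim that $\cR_\infty=\bigcap_np^n\cR$ is zero. Let $G$ act on $\Cp[G]$ by right translations. For fixed $\lambda$, the function above depends $G$-linearly on $y$, so $t_i\cR\subseteq\cR$. Hence the $\Cp$-subspace $\cR_\infty$ is stable under the $t_i$, and therefore under $G$. Functions in $\cR$ have integral values at $1$, so functions in $\cR_\infty$ vanish at $1$. By translation they vanish everywhere.

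Let $z_{ij}\in\Cp[G]$ be the entries of $p^{-q}(\gamma-1)$, and put $\Lambda=\cE_x$. Let $G$ act on $E_x\oplus E_x$, naturally on the first summand and trivially on the second. Since $t_i\Lambda\subseteq p^q\Lambda$, the lattice
$$\{(y,y')\in\Lambda\oplus\Lambda\;;\;y-y'\in p^s\Lambda\}$$
is small for $0<s<q$. The vectors $(y,y)$ and the linear forms $p^{-s}\lambda(y-y')$ show that $p^{q-s}z_{ij}\in\cR$. As $s$ can be arbitrarily close to $q$, we obtain $\fm\cdot\fo[z_{ij}]\subseteq\cR$.

Now let $Z$ be a component of $G$, with characteristic function $1_Z$, and let $B$ be the image of $\fo[z_{ij}]$ in $\Cp[Z]$. Suppose that $1\in\fm B$. Since $\fm=\fm^2$, we then have $1_Z=\delta h1_Z$ with $\delta\in\fm$ and $h\in\cR$. Choose $a$ with $p^a1_Z\in\cR$. Then $1_Z=\delta^nh^n1_Z\in\delta^np^{-a}\cR$ for all $n$, which contradicts $\cR_\infty=0$.

So the $p$-adic completion $\widehat B$ is nonzero, and it is torsion free. The nonzero affinoid algebra $\widehat B[1/p]$ has a $\Cp$-point, at which the $z_{ij}$ take values in $\fo$. This gives a matrix in $K_q$ which lies in the Zariski closure of $Z$ in $M_r$. Being invertible, it lies in $Z$.
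\end{proof}

Now let $E$ be trivial modulo $p^q$ on a smooth, connected and projective variety $Y$. A morphism from a curve to $Y$ extends to a suitable model of the curve, as one sees by taking the closure of its graph. By Lemma \ref{sub}, all pullbacks of $E$ to curves are semistable of degree $0$, that is, $E$ is numerically flat. Numerically flat bundles form a neutral Tannakian category \cite{La}, and $G_E$ is defined with respect to it.

\begin{cor}\label{higher}
For a suitable basis of $E_x$, every component of $G_E$ meets $K_q$.
\end{cor}

\begin{proof}
We may assume $\dim Y\geq2$. The $G_E$-algebra $W$ of functions on $\pi_0(G_E)$ corresponds to a finite \'etale covering $Y'\to Y$. It is connected, because $H^0(Y',\sO)=W^{G_E}=\Cp$. Let $X\subset Y$ be a smooth curve through $x$ which is a complete intersection of ample divisors. Its preimage in $Y'$ is connected by the Lefschetz theorem. So the subgroup $G_{E|_X}\subseteq G_E$ has only constant invariants in $W$, and it meets every component of $G_E$. Apply Proposition \ref{meets} to $E|_X$.
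\end{proof}

We turn to the construction of bundles. Let $\Pi_n$ be the free group on $\gamma_1,\dots,\gamma_n$. A representation of $\Pi_n$ has \emph{level $q$} if it preserves a lattice $\Lambda$ and acts trivially on $\Lambda/p^q\Lambda$. Let $f$ be the $p$-rank of $X$.

\begin{prop}\label{free}
Suppose that $n=f$, or that $n=g$ and $q>\frac1{p-1}$. There is a fully faithful tensor functor $\rho\mapsto E(\rho)$ from representations of $\Pi_n$ of level $q$ to $\fT_q$, such that $G_{E(\rho)}$ is the Zariski closure of $\rho(\Pi_n)$. In either case it is an equivalence if $n=g$.
\end{prop}

\begin{proof}
First let $n=g$ and $q>\frac1{p-1}$. Since $v(j!)\leq\frac{j-1}{p-1}$ for $j\geq1$, the series $\Phi=\exp(\sum\varphi_it_i)$ is a chart of level $q$. Put $A_i=\log\rho(\gamma_i)$ and $E(\rho)=E_A$. Here $\log$ is a bijection $1+p^q\End(\Lambda)\to p^q\End(\Lambda)$. This is a tensor functor, because $\Phi(A\otimes1+1\otimes B)=\Phi(A)\otimes\Phi(B)$.

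Now let $n=f$. The Artin--Schreier sequence shows that $H^2_{\et}(\fX_k,\F_p)=0$, and it identifies $H^1_{\et}(\fX_k,\F_p)$ with the fixed vectors of Frobenius in $H^1(\fX_k,\sO)$. This has two well-known consequences. The map $H^1_{\et}(\fX_k,\F_p)\otimes k\to H^1(\fX_k,\sO)$ is injective, and the maximal pro-$p$ quotient of $\pi_1(\fX_k,x)$ is free of rank $f$ (Shafarevich). We identify this quotient with the pro-$p$ completion of $\Pi_f$.

Suppose that $\Pi_f$ acts on a lattice $\Lambda$, and acts through a finite $p$-group on each $\Lambda/p^j\Lambda$. Finite \'etale coverings of $\fX_k$ lift uniquely to $\fX\otimes\fo/p^j$. So descent gives compatible bundles modulo $p^j$, and thus a bundle $\cV(\Lambda)$ on $\fX$ with fibre $\Lambda$. The functor $\cV$ commutes with tensor products. It applies to representations $\rho$ of level $q$, since modulo $p^j$ their images are finitely generated nilpotent groups of $p$-power exponent. Let $E(\rho)$ be the generic fibre of $\cV(\Lambda)$.

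For the same reason $\cV$ applies to the truncated free algebras
$$\cA_N=\fo\langle t_1,\dots,t_f\rangle/(t_1,\dots,t_f)^N,$$
where $\gamma_i$ acts by left multiplication with $1+t_i$. The $\cV(\cA_N)$ form a projective system of right $\sO\otimes\cA_N$-modules. Modulo $p^j$ they are \'etale locally free of rank one, and $\cV(\cA_1)=\sO$. Over $R$ and over $R'$ we lift the section $1$ to compatible generators, the first with value $1$ at $x$. The two differ by a series $\Phi_0$ with coefficients in $S$ and constant term $1$. The case $N=2$ shows that its linear coefficients $\varphi_1,\dots,\varphi_f$ represent, modulo $\fm$, the image of a basis of $H^1_{\et}(\fX_k,\F_p)$. We can therefore complete them to a system satisfying (\ref{cech}), and $\Phi=\Phi_0+\sum_{i>f}\varphi_it_i$ is a chart of every level.

Put $A_i=\rho(\gamma_i)-1$ for $i\leq f$ and $A_i=0$ for $i>f$. For $Nq\geq j$ we have $\cV(\Lambda)/p^j=\cV(\cA_N)\otimes_{\cA_N}\Lambda/p^j\Lambda$, where $t_i$ acts as $A_i$. Hence $\cV(\Lambda)$ is glued by $\Phi(A)$, and again $E(\rho)=E_A$.

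In both cases Proposition \ref{normal} shows that the functor is fully faithful, that its image is closed under subobjects, and that it is essentially surjective if $n=g$. So it identifies the Tannakian categories generated by $\rho$ and by $E(\rho)$, together with their fibre functors. The dual of the former is the Zariski closure of $\rho(\Pi_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}, \textup{(1)} and \textup{(2)}]
Part (2) is Proposition \ref{free} with $n=f=g$. The condition in (1) is necessary by Corollary \ref{higher}. If it holds, choose an element of $K_q$ in each component of $G$. Add the exponentials of a sufficiently small basis of the Lie algebra of $G$. These elements of $K_q$ generate a Zariski dense subgroup of $G$, and Proposition \ref{free} applies.
\end{proof}

\begin{prop}\label{connected}
Let $g\geq1$ and $q>0$. A connected group $G\subseteq\GL_r$ occurs at level $q$ on $X$ if and only if it has a Zariski dense subgroup with $g$ generators.
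\end{prop}

\begin{proof}
Suppose that there is such a subgroup, and put $V_j=\bigoplus_{i\leq j}(\mathbb C_p^r)^{\otimes i}$. Consider the tuples in $G^g$ which generate a group with the same linear span in $\End(V_j)$ as $G$. They form a nonempty Zariski open set, which is $p$-adically dense because $G^g$ is smooth and irreducible. Choose $s>\max(q,\frac1{p-1})$. By Baire's theorem, some tuple in $(G\cap K_s)^g$ lies in these sets for all $j$. It generates a Zariski dense subgroup, so $G$ occurs by Proposition \ref{free}.

For the converse we lift generators in the manner of Gasch\"utz. Let $G=G_E=U\rtimes L$ be a Levi decomposition. There is a homomorphism $\Pi_g\to L$ with dense image. Indeed, let $\gamma_1$ map to a generator of a dense subgroup of a maximal torus. If $g=1$, all simple $G$-modules have dimension one by Proposition \ref{normal}, so $L$ is this torus. If $g\geq2$, let $\gamma_2$ map to an element outside the finitely many proper closed subgroups of $L$ containing the torus.

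Write $\overline U=U/[U,U]=\bigoplus W^{m_W}$ with distinct simple $L$-modules $W$. Then $m_W=\dim H^1(G,W)$. Let $F$ be the bundle corresponding to $W$. An extension of $G$-modules splits if the corresponding extension of bundles does. Together with Riemann--Roch this gives
$$m_W\leq\dim H^1(X,F)=(g-1)\dim W+\dim W^G=\dim H^1(\Pi_g,W).$$
So there is a cocycle $\Pi_g\to\overline U$ whose $m_W$ components have linearly independent classes in $H^1(\Pi_g,W)$ for every $W$. Lift the resulting homomorphism $\Pi_g\to\overline U\rtimes L$ to $G$, and let $G'$ be the Zariski closure of the image.

The group $G'$ maps onto $L$, and the image of $G'\cap U$ in $\overline U$ is an $L$-submodule. Suppose that it is killed by a nonzero $L$-linear map $\overline U\to W$. Then the image of $G'$ in $W\rtimes L$ is the graph of an algebraic cocycle of $L$. This cocycle is a coboundary because $L$ is reductive, which contradicts the linear independence. Thus $G'\cap U$ maps onto $\overline U$, and $G'=G$.
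\end{proof}

\section{The group of connected components}

Let $c$ and $e$ be as in Theorem \ref{main1}. We will use the following properties of the Zassenhaus filtration (\cite{DDMS}, Chapter 11):
$$[D_i,D_j]\subseteq D_{i+j},\qquad D_i^p\subseteq D_{pi},\qquad D_n=[D_{n-1},D_1]\,D_{\lceil n/p\rceil}^p\quad(n\geq2).$$

\begin{prop}\label{upper}
If every component of $G\subseteq\GL_r$ meets $K_q$, then $D_{c+1}(\pi_0(G))=1$. In particular, the exponent of $\pi_0(G)$ divides $e$.
\end{prop}

\begin{proof}
Let $K_+$ be the union of the $K_s$ with $s>\frac1{p-1}$. We have $[K_s,K_t]\subseteq K_{s+t}$, and $K_s^p\subseteq K_{ps}$ for $s\leq\frac1{p-1}$. If $ip^j\geq c+1$, then $ip^jq>\frac1{p-1}$, and hence $C^i(K_q)^{p^j}\subseteq K_+$. So $D_{c+1}(G\cap K_q)\subseteq G\cap K_+$.

We finish with the eigenvalue argument of \cite{Ka}. A root of unity $\zeta\neq1$ satisfies $v(\zeta-1)\leq\frac1{p-1}$. Therefore the eigenvalues of an element $h\in K_+$ generate a torsion free group, and the Zariski closure of $h^\Z$ is connected. Thus $G\cap K_+\subseteq G^0$. Since $G\cap K_q$ maps onto $\pi_0(G)$, the result follows.
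\end{proof}

There is no further restriction on the group of components.

\begin{prop}\label{lattice}
Let $\Gamma$ be a finite $p$-group with $D_{c+1}(\Gamma)=1$. Then the regular representation of $\Gamma$ over $\Cp$ contains a lattice $\Lambda$ with $(\gamma-1)\Lambda\subseteq p^q\Lambda$ for all $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
We may assume $c\geq1$. Put $\nu=c(p-1)$, so that $q\leq1/\nu$. Let $I\subset\Z_p[\Gamma]$ be the augmentation ideal, with $I^i=\Z_p[\Gamma]$ for $i\leq0$, and set
$$J_s=\sum_{j\geq0}p^jI^{s-j\nu}\qquad(s=0,1,2,\dots).$$
Then $J_sJ_t\subseteq J_{s+t}$. The graded ring $\gr=\bigoplus J_s/J_{s+1}$ is generated over $\F_p$ by the class $P\in\gr_\nu$ of $p$, which is central, and the classes of the elements $\gamma-1$ in $\gr_1$.

Suppose that $y=\gamma-1\in J_i$ with $1\leq i\leq c$. Since $\nu+i\geq pi$, we have $py\in J_{pi}$ and
\begin{equation}\label{power}
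\gamma^p-1\equiv y^p+py\mod J_{pi+1}.
\end{equation}
For $y'=\gamma'-1$ we also have
\begin{equation}\label{comm}
\gamma\gamma'\gamma^{-1}\gamma'^{-1}-1=(yy'-y'y)\gamma^{-1}\gamma'^{-1}.
\end{equation}
Since $D_i=1$ for $i>c$, these formulas and the recursion for $D_n$ show that $\gamma-1\in J_n$ for all $\gamma\in D_n$. We obtain homomorphisms $D_n\to\gr_n$. Let $\mathfrak l$ be the sum of their images.

The space $\mathfrak l$ is finite-dimensional, and by (\ref{comm}) it is closed under commutators. By (\ref{power}), every homogeneous $\xi\in\mathfrak l$ satisfies $\xi^p\in\mathfrak l+P\mathfrak l$. Choose a homogeneous basis of $\mathfrak l$. By induction on the length, every product of basis elements is an $\F_p[P]$-linear combination of ordered monomials with all exponents less than $p$. Hence $\gr$ is a finite $\F_p[P]$-module.

For all large $s$ we thus have $J_s=pJ_{s-\nu}+J_{s+1}$, and by iteration $J_s=pJ_{s-\nu}+J_t$ for all $t>s$. As $I$ is nilpotent modulo $p$, the $J_t$ tend to zero $p$-adically, whereas $pJ_{s-\nu}$ is open. So $J_s=pJ_{s-\nu}$ for large $s$. It follows that
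$$\Lambda=\sum_{s\geq0}p^{-s/\nu}\fo J_s$$
is finitely generated, hence a lattice. Clearly $I\Lambda\subseteq p^{1/\nu}\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) follows from Corollary \ref{higher}, Proposition \ref{upper} and Proposition \ref{order} below. The first assertion of (2) follows from Propositions \ref{lattice} and \ref{free}. If $e>1$, a primitive $e$-th root of unity $\zeta$ has $v(\zeta-1)=\frac{p}{e(p-1)}\geq q$, because $e/p\leq c$. So the diagonal group $\mu_e^r$ lies in $K_q$. It has $r$ generators, and Proposition \ref{free} gives the last assertion.
\end{proof}

\begin{remark}\label{remarks}
(1) For $p=2$ we have $\{\pm1\}\subset K_1$. Accordingly, a connected \'etale double covering of $\fX$ defines a line bundle of order $2$ which is trivial modulo $2$. This is a counterexample to the case $p=2$, $q=1$ of \cite{Ka}, Theorem 1.1.

(2) The condition in Theorem \ref{main3}(1) does not depend on $\pi_0(G)$ alone. Let $p=2$ and let $G$ be the normalizer of a maximal torus in $\SL_2$. The elements outside the torus have eigenvalues $\pm\sqrt{-1}$, so $G$ occurs exactly for $q\leq\frac12$.

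(3) By \cite{Ka}, Proposition 3.10, the Deninger--Werner representation of a bundle which is trivial modulo $p^q$ takes values in $K_q$. So Propositions \ref{upper} and \ref{order} also apply to the Zariski closure of its image.
\end{remark}

For stable bundles with trivial determinant, the case used in the applications of \cite{Ka}, the condition on $q$ can often be dropped.

\begin{cor}
Let $p\geq5$ and $r\geq2$. The following are equivalent.
\begin{enumerate}
\item On every curve, each stable bundle $E$ of rank $r$ with trivial determinant which is trivial modulo $p^q$ for some $q>0$ has a connected group $G_E$.
\item The rank $r$ is divisible neither by $p$ nor by $s^p$ for any integer $s\geq2$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (2). The group $G=G_E\subseteq\SL_r$ is irreducible and $\pi_0(G)$ is a $p$-group. On a normal subgroup of index $p$, an irreducible representation either stays irreducible or splits into $p$ summands of equal dimension. So $G^0$ is irreducible, and hence semisimple. Then $E_x$ is a tensor product of representations of its simple factors, each of dimension at least $2$. A nontrivial orbit of $\pi_0(G)$ on the set of factors would give a divisor $s^p$ of $r$. The outer automorphism group of a simple Lie algebra has order dividing $6$. Therefore $G$ acts on $G^0$ by inner automorphisms, and $G\subseteq\mu_rG^0$ by Schur's lemma. As $p\nmid r$, we get $G=G^0$.

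If $r=pt$, let $G^0=T\otimes\SL_t$, where $T\subset\SL_p$ is the diagonal torus, and let $\sigma$ permute the $p$ coordinates cyclically. If $r=s^pt$, let $G^0=\SL_s^{\otimes p}\otimes\SL_t$, and let $\sigma$ permute the first $p$ factors cyclically. In both cases $G=\langle G^0,\sigma\rangle$ is a disconnected irreducible subgroup of $\SL_r$. In a basis of eigenvectors, $\sigma$ lies in $K_{1/(p-1)}$. So $G$ occurs by Theorem \ref{main3}(1).
\end{proof}

\section{Groups of components of given exponent}

In this section $e$ is any power of $p$. For a permutation $\sigma$ we put $N_\sigma=1+\sigma+\dots+\sigma^{e-1}$. Let $\Omega$ be a finite set. We call a triple $(Q,M,M')$ \emph{admissible} if $Q$ is a group of permutations of $\Omega$ of exponent dividing $e$, and $M'\subseteq M$ are $Q$-submodules of $L=(\Z/e)^\Omega$ with $N_\sigma M\subseteq M'$ for all $\sigma\in Q$. The \emph{size} of the triple is $|Q|\cdot|M/M'|$. It is a power of $p$.

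\begin{lemma}\label{size}
The size of an admissible triple is at most $e^{|\Omega|}$.
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$. The cases $|\Omega|=1$ and $e=1$ are clear.

Suppose that $\Omega$ is the disjoint union of nonempty $Q$-stable sets $\Omega_1$ and $\Omega_2$. Write $L=L_1\oplus L_2$ accordingly, and let $Q_i$ be the group induced on $\Omega_i$. The four triples
\begin{equation}\label{four}
(Q_i,\,M\cap L_i,\,M'\cap L_i),\qquad(Q_i,\,\pr_iM,\,\pr_iM')\qquad(i=1,2)
\end{equation}
are admissible. We have $Q\subseteq Q_1\times Q_2$ and
$$|M|=|M\cap L_1|\cdot|\pr_2M|=|M\cap L_2|\cdot|\pr_1M|,$$
and likewise for $M'$. The bound follows. Moreover, if equality holds, then $Q=Q_1\times Q_2$ and each triple in (\ref{four}) has the maximal size $e^{|\Omega_i|}$.

Now let $Q$ be transitive. Choose a normal subgroup $Q^*$ of index $p$ containing the stabilizer of a point. It has $p$ orbits, which are permuted cyclically by every element outside $Q^*$. Let $\Omega_1$ be one orbit and $\Omega_2$ its complement. By the first case, $(Q^*,M,M')$ has size at most $e^{|\Omega|}$, and it suffices to exclude equality. Suppose that equality holds, so that $Q^*=Q_1\times Q_2$.

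For $a\in Q_1=Q_1\times1$, the operator $N_a$ acts on $L_2$ as $e=0$. So $(Q_1,\pr_1M,M'\cap L_1)$ is admissible. Comparison with the triples (\ref{four}) of maximal size gives
$$M_1:=M\cap L_1=\pr_1M,\qquad M_1':=M'\cap L_1=\pr_1M'.$$

Fix $\tau\in Q\setminus Q^*$. For $b\in Q_1$, the elements $(\tau b)^p$ and $\tau^pb$ agree on $\Omega_1$. Hence every $a\in Q_1$ is the restriction of $\sigma^p$ to $\Omega_1$ for some $\sigma\in Q\setminus Q^*$. In particular $a^{e/p}=1$, so that $N_a=pN_a'$ with $N_a'=1+a+\dots+a^{e/p-1}$. Furthermore
$$N_a'y=\pr_1(N_\sigma y)\in M_1'\qquad\text{for all }y\in M_1.$$
It follows that $(Q_1,M_1,pM_1')$ and $(Q_1,\{y\in L_1\,;\,py\in M_1\},M_1')$ are admissible. Since $(Q_1,M_1,M_1')$ has maximal size, we conclude that $pM_1'=M_1'$ and that $L_1/M_1$ has no $p$-torsion. Thus $M_1'=0$ and $M_1=L_1$. Taking $a=1$ gives $(e/p)L_1=0$, a contradiction.
\end{proof}

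\begin{prop}\label{order}
Let $G\subseteq\GL_r$ be a closed subgroup such that the exponent of $\pi_0(G)$ divides $e$. Then the order of $\pi_0(G)$ divides $e^r$.
\end{prop}

\begin{proof}
By Mostow's theorem the unipotent radical has a complement in $G$. We replace $G$ by it, and then by the common normalizer of a Borel subgroup of $G^0$ and a maximal torus $T$ in that subgroup. All such pairs are conjugate under $G^0$, so $\pi_0(G)$ is unchanged, and now $G^0=T$.

The stabilizer in $G$ of a weight space of $T$ acts on that space through a projective representation of a finite $p$-group. Such a representation lifts to a finite $p$-group and is therefore monomial. Do this for one weight in each $G$-orbit and translate by $G$. We obtain a decomposition of $\mathbb C_p^r$ into $r$ lines which are permuted by $G$.

Let $H\supseteq T$ be the subgroup preserving each line, and let $Q=G/H$. Let $M\subseteq H$ and $M'\subseteq T$ be the subgroups of elements killed by $e$. They are $Q$-submodules of $\mu_e^r$. The diagonalizable group $H$ is isomorphic to $T\times H/T$, so $H/T=M/M'$. If $\gamma\in G$ has image $\sigma\in Q$ and $y\in M$, then $(y\gamma)^e=N_\sigma(y)\gamma^e$. Both $e$-th powers lie in $T$, so $N_\sigma(y)\in M'$. Thus $(Q,M,M')$ is admissible of size $|\pi_0(G)|$, and Lemma \ref{size} applies.
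\end{proof}

\section{The optimal bound for a given curve}

Let $X$ be a curve of genus $g\geq1$, and let $\cJ_q$ be the kernel of $\cJ(\fo)\to\cJ(\fo/p^q)$. Since $\fX$ has a section, $\cJ_q$ is the group of line bundles on $\fX$ which are trivial modulo $p^q$. It injects into $\mathrm{Pic}(X)$ because $\cJ$ is separated. The identity component of $\cJ[p]$ is finite and flat, and it is nontrivial because its special fibre has a tangent space of dimension $g$. So $\cJ_q$ contains a point of order $p$ for small $q$, and $q(X)>0$ is well defined.

\begin{prop}\label{abelian}
If $E$ is trivial modulo $p^q$, the character group of $\pi_0(G_E)$ embeds into $\cJ_q$. Conversely, the dual of every finite subgroup of $\cJ_q$ is isomorphic to $G_E$ for such a bundle $E$.
\end{prop}

\begin{proof}
Distinct characters of $G_E$ correspond to distinct line bundles on $X$, and these lie in $\fT_q$ by Lemma \ref{sub}. For the converse, take the direct sum of the line bundles in the subgroup.
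\end{proof}

A nontrivial finite $p$-group has a character of order $p$. So Theorem \ref{main1} and Proposition \ref{abelian} prove Theorem \ref{main2}(1). Together with Proposition \ref{connected} this proves Theorem \ref{main3}(3). The next two propositions give the remaining parts of Theorem \ref{main2}.

\begin{prop}
We have $q(X)\leq\frac1{p-1}$, with equality if and only if the $p$-rank $f$ is positive.
\end{prop}

\begin{proof}
The inequality, and the equality for $f>0$, follow from Theorems \ref{main1} and \ref{main2}(1). Suppose conversely that equality holds, and choose $\varpi$ with $\varpi^{p-1}=p$. There is a line bundle of order $p$ on $\fX$ which is trivial modulo $\varpi$, but not modulo any element of larger valuation. In the linear chart it is glued by $T=1+\varpi\varphi$ with $\varphi\in\sum\fo\varphi_i$, and the class $\overline\varphi\in H^1(\fX_k,\sO)$ is nonzero. We have
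$$T^p=1+\varpi^p\psi,\qquad\psi\equiv\varphi+\varphi^p\mod\fm S.$$
The bundle glued by $T^p$ is trivial, so its normal form is $A=0$ by Proposition \ref{normal}(2). By Proposition \ref{normal}(1), applied at level $\frac p{p-1}$, the class of $\psi$ in $H^1(\fX_k,\sO)$ vanishes. So Frobenius maps $\overline\varphi$ to $-\overline\varphi$. It then fixes a nonzero multiple of $\overline\varphi$, and $f>0$.
\end{proof}

\begin{prop}
For every $n\geq1$ there is an odd prime $\ell\neq p$ such that the curve $X$ with affine equation $y^2-y=z^\ell$ satisfies $q(X)\leq\frac1{p^n(p-1)}$.
\end{prop}

\begin{proof}
Let $s$ denote the order of $p$ in $\F_\ell^*$. By Erd\H os and Murty \cite{EM}, there is a sequence of primes $\ell$ with $s/\sqrt\ell\to\infty$. For a coset $\Sigma$ of $\langle p\rangle\subseteq\F_\ell^*$ and $j\not\equiv0\bmod\ell$, the usual estimate by Gauss sums gives
$$\Bigl|\sum_{a\in\Sigma}\exp(2\pi\sqrt{-1}\,aj/\ell)\Bigr|\leq\sqrt\ell.$$
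By Weyl's criterion, the sets $\Sigma/\ell$ become equidistributed modulo $1$ along this sequence, for any choice of the cosets. We can therefore fix $\ell$ such that every coset contains a class $-b$ with $0<b<\ell/(2p^n)$.

The curve has good reduction over the Witt ring $W(k)$, and we regard $\cJ$ as an abelian scheme over $W(k)$. Multiplication of $z$ by an $\ell$-th root of unity induces an action of the $\ell$-th cyclotomic ring $\Z[\theta]$ on $\cJ$. The forms $z^{a-1}dz/(2y-1)$ show that the eigenvalues of $\theta$ on the cotangent space are the $\zeta^a$ with $0<a<\ell/2$, for a suitable primitive $\ell$-th root of unity $\zeta\in W(k)$.

The group $\cJ[p](\Cp)$ is free of rank one over $\Z[\theta]/p$, which is a product of fields with $p^s$ elements. So $\cJ[p]$ is a product of finite flat schemes $\mathcal H$ in one-dimensional $\F_{p^s}$-vector spaces. By Raynaud (\cite{Ra}, Corollaire 1.5.1), each $\mathcal H$ is given by equations
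$$X_i^p=\delta_iX_{i+1}\qquad(i\in\Z/s),\qquad0\leq v(\delta_i)\leq1,$$
where $\F_{p^s}^*$ acts on the $X_i$ by the fundamental characters. Thus $\theta$ acts on $X_i$ by $\zeta^{ap^i}$ for some $a\in\F_\ell^*$.

If $\delta_i$ is not a unit, then $X_{i+1}$ is nonzero in the cotangent space of $\mathcal H_k$, which is a quotient of that of $\cJ_k$. In that case $ap^{i+1}$ has a representative between $0$ and $\ell/2$. Shift the indices so that $a=-b$ with $b$ as above. Then $ap,\dots,ap^n$ have representatives between $-\ell/2$ and $0$, so $\delta_0,\dots,\delta_{n-1}$ are units.

At a nonzero point of $\mathcal H(\fo)$ all coordinates are nonzero. Their valuations satisfy $pv(X_i)\leq1+v(X_{i+1})$, so the largest of them is at most $\frac1{p-1}$. Hence
$$p^nv(X_0)=v(X_n)\leq\tfrac1{p-1}.$$
Such a point does not vanish modulo $p^q$ for $q>\frac1{p^n(p-1)}$. Every point of order $p$ in $\cJ(\fo)$ has a nonzero component in some $\mathcal H$, and the result follows.
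\end{proof}

\end{document}
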